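\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A short proof that Misiurewicz fibers in the exponential family are trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benini proved that postsingularly finite parameters in the family $e^z+c$ have trivial fibers. We give a short proof that stays within the exponential family. Beyond the existence and landing theorems for rays, it rests on an explicit sequence of periodic addresses, the $\lambda$-lemma and hyperbolic contraction.
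\end{abstract}

\section{Introduction}

The exponential maps $f_c(z)=e^z+c$ have only one singular value, the omitted value $c$, and their parameter plane has much in common with those of the polynomials $z^D+c$. In both settings one approaches density of hyperbolicity by cutting the parameter plane along rays that land together. The parameters that cannot be cut off from a given one form its \emph{fiber}, and the aim is to show that fibers are as small as possible. This point of view is due to Schleicher \cite{S1} and was carried over to exponentials by Rempe and Schleicher \cite{RS2}.

A parameter $c_0$ is \emph{Misiurewicz}, or \emph{postsingularly finite}, if its orbit under $f_{c_0}$ is finite. We give a new proof of the following theorem of Benini \cite{B1}.

\begin{thm}\label{main}{\bf Triviality of Misiurewicz fibers.}
Let $c_0$ be a Misiurewicz parameter, and let $c\neq c_0$ be any parameter that is not on one of the finitely many parameter rays landing at $c_0$. Then $c$ is separated from $c_0$ by two parameter rays with periodic addresses which land together at a parabolic parameter.
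\end{thm}

The proof in \cite{B1} starts from the polynomial case \cite{S1}, which supplies periodic ray pairs approximating every sector at $c_0$. These pairs are carried from polynomials of high degree to exponentials, and then to the parameter plane by the theory of orbit portraits and wakes. It goes on to show that the postsingular cycle has trivial dynamical fibers and that this persists under perturbation, and it ends with an approximation by escaping parameters. Benini later proved a rigidity theorem for combinatorially non-recurrent parameters, using puzzles and quasiconformal conjugacies \cite{B2}.

Our argument needs no polynomials, orbit portraits, wakes or quasiconformal conjugacies. It has three steps.
\begin{enumerate}
\item We write down periodic ray pairs that enclose the singular value of $f_{c_0}$ tightly. Only the outer sector at $c_0$ is approximated.
\item By symmetry, this already separates any two Misiurewicz parameters. Hence any separation by preperiodic parameter rays can be replaced by a periodic one, and the inner sectors need no treatment of their own.
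\item If $c$ is not separated from $c_0$, a contraction argument for $f_c$ shows that $c$ is Misiurewicz or lies on a ray landing at $c_0$. Here $c$ need not be close to $c_0$.
\end{enumerate}

Several ingredients are borrowed. Lemma~\ref{points} is due to Schleicher and Zimmer \cite[Proposition 4.4]{SZ2} and is also used in \cite{B1}; we include a short proof. Lemma~\ref{end} is the familiar fact that the singular value is an end of the Hubbard tree (compare \cite{PRS}). The integers $n$ selected in Section~\ref{comb} come from the internal address algorithm of Lau and Schleicher \cite{S3}, and the addresses built from them have the form of Douady's period doubling formula. Applying the $\lambda$-lemma to exponential rays is an idea of Rempe \cite[Theorem 3]{R}. That periodic pairs suffice is known for polynomials \cite{S1}. Step 3 is modelled on the non-recurrent case of Yoccoz's theorem \cite{M2}.

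Section~\ref{rays} states the results on rays that we quote, and Section~\ref{mis} describes the dynamical plane of a Misiurewicz map. The three steps occupy Sections~\ref{comb}, \ref{fib} and~\ref{triv}. We write $\Pi_c$ for the dynamical plane of $f_c$. Closures are taken in $\C$ unless we say otherwise.

\section{Dynamic rays and parameter rays}\label{rays}

An \emph{address} is an element $u=u_1u_2\dots$ of $\cS=\Z^\N$. We give $\cS$ the lexicographic order and the product topology, so that open intervals are open and closed intervals are closed. The shift is $\sigma$. For a finite word $w$, we write $wu$ for the concatenation and $\ov w$ for the periodic address $www\dots$. \emph{Preperiodic} means strictly preperiodic, and \emph{(pre)periodic} means periodic or preperiodic.

Let $F(t)=e^t-1$. An address is \emph{exponentially bounded} if, for some $x>0$, $|u_{n+1}|\le F^n(x)$ for all $n$. A point \emph{escapes} if its orbit tends to $\infty$. Escaping points belong to the Julia set \cite{EL}.

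The first theorem is from \cite{SZ1}; see also \cite[Proposition 1]{R} and \cite[Section 2]{FS}. Some of our sources work with the conjugate maps $\lambda e^z$.

\begin{thm}\label{dyn}{\bf Dynamic rays.}
For each $c\in\C$ and each exponentially bounded address $u$ there is an injective curve $g_u=g^c_u:(t^c_u,\infty)\to\Pi_c$ of escaping points, with the following properties.
\begin{itemize}
\item[(a)] $f_c(g_u(t))=g_{\sigma u}(F(t))$, and $g_u(t)=t+2\pi iu_1+o(1)$ as $t\to\infty$, locally uniformly in $c$. The rays are pairwise disjoint, and their vertical order at $+\infty$ is the order of their addresses.
\item[(b)] If $u$ is bounded, then $t^c_u=0$ unless $c\in g_{\sigma^nu}$ for some $n\ge1$, and $g^c_u(t)$ is holomorphic in $c$ where it is defined.
\item[(c)] If $c$ escapes, then for some $u$ either $c\in g_u$, or $u$ is unbounded and $c=\lim_{t\to t^c_u}g_u(t)$.
\end{itemize}
\end{thm}

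A ray with bounded address \emph{lands} if it is defined on $(0,\infty)$ and has a finite limit as $t\to0$.

\begin{thm}\label{par}{\bf Parameter rays and landing.}
\begin{itemize}
\item[(a)] For bounded $u$, the sets $G_u=\{c: c\in g^c_u\}$ are pairwise disjoint injective curves $(0,\infty)\to\C$ tending to $\infty$ \cite{FS}.
\item[(b)] If $u$ is periodic, $G_u$ lands at a parabolic parameter. At most two periodic rays land at any one parameter \textup{(\cite{S2}, \cite[Theorem 8.5]{RS1})}.
\item[(c)] If $u$ is preperiodic, $G_u$ lands at a Misiurewicz parameter. Each Misiurewicz parameter $c_0$ is the landing point of a finite positive number of preperiodic rays $G_u$, namely those for which $g^{c_0}_u$ lands at $c_0$ \cite[Theorem 3.4, Corollary 3.5]{LSV}.
\item[(d)] If $c_0$ is Misiurewicz, every periodic ray in $\Pi_{c_0}$ lands \cite[Theorem 3.2]{SZ2}. By pulling back, a preperiodic ray $g_u$ lands unless $g_{\sigma^nu}$ lands at $c_0$ for some $n\geq1$.
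\end{itemize}
\end{thm}

The landing point of a (pre)periodic dynamic ray is (pre)periodic, by continuity. So, in either plane, the landing point of a (pre)periodic ray does not escape and lies on no ray.

\subsubsection*{Ray pairs}

A \emph{ray pair} consists of two different (pre)periodic rays, dynamic or parameter, and their common landing point. It is \emph{periodic} if both addresses are periodic. Its complement has two components, its \emph{sides}, and it \emph{separates} two points if they lie in different sides.

If $X\ne\emptyset$ is a finite union of landing (pre)periodic rays with their landing points, then $X\cup\{\infty\}$ is a connected graph in the sphere whose cycles are the ray pairs in $X$. Therefore:
\begin{itemize}
\item[(T)] The components of $\C\setminus X$ are simply connected, and two points in different components are separated by a ray pair contained in $X$.
\end{itemize}

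One side of a dynamic ray pair contains a left half-plane. We call it the \emph{outside}. The other side is the \emph{inside}, and the pair \emph{encloses} whatever lies there. If the pair has addresses $a<b$, then a tail of a third ray $g_u$ is enclosed if and only if $a<u<b$.

\begin{lem}\label{lift}{\bf Lifting ray pairs.}
Let $\delta\subset\Pi_c$ be a ray pair with $c\notin\delta$, and let $V$ be the side not containing $c$. The components of $f_c^{-1}(\delta)$ are ray pairs. Their insides are the components of $f_c^{-1}(V)$, and each is mapped conformally onto $V$.
\end{lem}

\begin{proof}
Let $L$ be a branch of $\log(z-c)$ on $\ov V$. It is injective, and its real part is bounded below and tends to $+\infty$ as $z\to\infty$. So $L$ is proper, and $L(V)$ is a side of the ray pair $L(\delta)$ that contains no left half-plane.
\end{proof}

\section{Misiurewicz parameters}\label{mis}

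In this section and the next, $c_0$ is Misiurewicz, $f=f_{c_0}$, and all rays are in $\Pi_{c_0}$. Since $c_0$ is omitted, it is not periodic. Let $s^1<\dots<s^q$ be the addresses of the preperiodic rays landing at $c_0$. Put $s=s^1$, let $k\geq1$ be its preperiod and $m$ its period, and let
\[O=\{\sigma^js: j\ge0\}.\]

{\bf Dynamical partition.}
Let $R=g_s\cup\{c_0\}$. Its preimage consists of the rays $g_{js}$, $j\in\Z$. Let $W_j$ be the domain between $g_{js}$ and $g_{(j+1)s}$, and let $L_j:\C\setminus R\to W_j$ be the inverse branch of $f$. Similarly, $\cS$ is partitioned into the intervals $\Sigma_j=[js,(j+1)s)$, and $\sigma:\Sigma_j\to\cS$ is a bijection with inverse
\[\tau_j(u)=\begin{cases}ju&\text{if }u\ge s,\\(j+1)u&\text{if }u<s.\end{cases}\]
The \emph{itinerary} of an address is the sequence of labels of the intervals $\Sigma_j$ visited by its orbit. The itinerary of a point whose orbit avoids $f^{-1}(R)$ is defined in the same way with the $W_j$.

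Suppose that $u$ is (pre)periodic, that $g_u$ lands, and that $\sigma^nu\ne s$ for all $n\ge1$. Then the iterates of $\ov{g_u}$ are connected and avoid $f^{-1}(R)$, so all points of $\ov{g_u}$ have the itinerary of $u$. In particular, the addresses $s^i$ and the points of $R$ all have the same itinerary $\nu=\nu_1\nu_2\dots$, the \emph{kneading sequence}.

\begin{lem}\label{words}{\bf Itineraries of addresses.}
\begin{itemize}
\item[(a)] The sequence $\nu$ is not periodic.
\item[(b)] Let $T=\tau_{j_1}\circ\dots\circ\tau_{j_n}$. If $u<v$ and $(u,v]\cap O=\emptyset$, then $T(u)=wu$ and $T(v)=wv$ with the same word $w$ of length $n$.
\item[(c)] Every address with itinerary $\nu$ is (pre)periodic.
\end{itemize}
\end{lem}

\begin{proof}
(a) The addresses $\sigma^{k-1}s\neq\sigma^{k+m-1}s$ have the same image, so $\nu_k\ne\nu_{k+m}$. On the other hand $\nu_i=\nu_{i+m}$ for all $i>k$. If $\nu$ were periodic, this would hold for $i=k$ too.

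(b) As $s\notin(u,v]$, the map $\tau_j$ puts the same entry in front of $u$ and $v$. The interval $(\tau_ju,\tau_jv]$ is mapped by $\sigma$ to $(u,v]$, so it also misses $O$. Now use induction.

(c) By (b), each $T$ uses at most $|O|+1$ words. So the addresses with a given itinerary have at most $|O|+1$ initial words of each length, and there are at most $|O|+1$ of them. Since $\nu$ has finitely many shifts, an address with itinerary $\nu$ has a finite orbit.
\end{proof}

\begin{lem}\label{points}{\bf Itineraries of points.}
Two (pre)periodic points with the same itinerary are equal. The only addresses with itinerary $\nu$ are $s^1,\dots,s^q$.
\end{lem}

\begin{proof}
Let $D(j_1\dots j_n)$ be the set of $z$ with $f^{i-1}(z)\in W_{j_i}$ for $1\le i\le n$; for $n=0$ this is $\C$. Each such set contains $R$ or is disjoint from it, and
\[D(j_1\dots j_n)=L_{j_1}\bigl(D(j_2\dots j_n)\setminus R\bigr).\]
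Slitting a simply connected domain along a closed half-line contained in it leaves a simply connected domain. By induction, all these sets are simply connected domains.

Let $p,p'$ be fixed points of $f^M$ with the same itinerary $j_1j_2\dots$. As $\nu$ is not periodic, for large $N$ all the domains $D_i=D(j_{i+1}\dots j_{i+N})$ are disjoint from $R$. Then $L_{j_i}$ maps $D_i$ into $D_{i-1}$. So $L_{j_1}\circ\dots\circ L_{j_M}$ is a self-map of $D_M=D_0$ which fixes $p$ and $p'$ and is not the identity. By the Schwarz lemma, $p=p'$. The preperiodic case follows, because $f$ is injective on each $W_j$.

If $u$ has itinerary $\nu$, then by Lemma~\ref{words} it is (pre)periodic and no $\sigma^nu$ with $n\ge1$ is one of the $s^i$. So $g_u$ lands at a (pre)periodic point with itinerary $\nu$, which must be $c_0$.
\end{proof}

\begin{lem}\label{end}{\bf Position of the postsingular rays.}
$[s^1,s^q]\cap O=\{s\}$.
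\end{lem}

\begin{proof}
Let $P$ be the orbit of $c_0$, including $c_0$. For $j\ge1$ the ray $g_{\sigma^js}$ lands at $f^j(c_0)\ne c_0$. So if the lemma fails, then $q>1$ and the pair $\delta$ with addresses $s^1,s^q$ encloses a point of $P$.

The images $f^j(\delta)$ are ray pairs, as $f$ is locally injective. If $f^{j+1}(\delta)$ encloses no point of $P$, then it does not enclose $c_0$. By Lemma~\ref{lift} the inside of $f^j(\delta)$ is then mapped to the inside of $f^{j+1}(\delta)$, so it contains no point of $P$ either. Hence each of the finitely many pairs $f^j(\delta)$ encloses a point of $P$. Take an innermost one. It encloses some $f^i(c_0)$, and with it the pair $f^i(\delta)$ landing there. This is a contradiction.
\end{proof}

\section{Combinatorics and ray pairs}\label{comb}

\begin{prop}\label{approx}{\bf Approximation from outside.}
Let $a<s^1$ and $b>s^q$. Infinitely many points of $\Pi_{c_0}$ are landing points of periodic ray pairs which enclose $c_0$ and have addresses
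\[a<\alpha<s^1\le s^q<\alpha'<b.\]
\end{prop}

\begin{proof}
By Lemma~\ref{end} there is a closed interval $J\subset(a,b)$ which contains $[s^1,s^q]$ in its interior and meets $O$ only in $s$. Put
\[T_n=\tau_{\nu_1}\circ\dots\circ\tau_{\nu_n}.\]
Its image $I_n$ consists of the addresses whose itinerary begins with $\nu_1\dots\nu_n$.

\smallskip
\emph{For large $n$ we have $I_n\subset J$.}
Otherwise, as the $I_n$ are nested, we can pick $u^n\in I_n\setminus J$ for all $n$. For $n\ge i$ the $i$th entry of $u^n$ is $\nu_i$ or $\nu_i+1$. So a subsequence converges to an address $u$ outside the interior of $J$. The itinerary is continuous at every address that is not mapped to $s$ by any $\sigma^j$ with $j\ge1$, and in particular at $s$. Hence either $u$ has itinerary $\nu$, or $\sigma^ju=s$ for some $j\ge1$. The first case contradicts Lemma~\ref{points}. In the second, $\sigma^ju^n\to s$ along the subsequence gives $\sigma^j\nu=\nu$, contradicting Lemma~\ref{words}(a).

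\smallskip
For $r\in\cS$, let $<_r$ be the order on $\cS$ that lists first $\{u\geq r\}$ and then $\{u<r\}$, each in the usual order.

\smallskip
\emph{For infinitely many $n$, the map $T_n$ is increasing from $<_s$ to $<$.}
The map $\tau_j$ is an order isomorphism from $(\cS,<_s)$ to $(\Sigma_j,<)$. Hence it is increasing from $<_{\sigma r}$ to $<_r$ if $r\in\Sigma_j$, and from $<_s$ to $<_r$ if $r\notin\Sigma_j$. Define
\[r_1=s,\qquad r_{n+1}=\begin{cases}\sigma r_n&\text{if }r_n\in\Sigma_{\nu_{n+1}},\\ s&\text{otherwise.}\end{cases}\]
By induction, $T_n$ is increasing from $<_{r_n}$ to $<$. If $r_n=s$ and the first alternative applied from then on, $s$ would have itinerary $\sigma^n\nu\neq\nu$. So $r_n=s$ infinitely often.

\smallskip
Fix an $n$ with both properties, and split $J$ into $J^+=J\cap\{u\ge s\}$ and $J^-=J\cap\{u<s\}$. For the order $<_s$, the set $J^+$ is an initial segment and $J^-$ is a final segment, so $\sigma^ns\notin J$ lies between them. Since $T_n(\sigma^ns)=s$ and $I_n\subset J$, we get
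\[T_n(J^+)\subset J^-,\qquad T_n(J^-)\subset J^+.\]
By Lemma~\ref{words}(b) there are words $w,w'$ of length $n$ with $T_n(u)=wu$ on $J^+$ and $T_n(u)=w'u$ on $J^-$. So the odd and the even iterates of $s$ under $T_n$ converge, respectively, to
\[\alpha=\ov{ww'}\qquad\text{and}\qquad\alpha'=\ov{w'w}.\]
These addresses lie in $J$ and, being periodic, differ from $s$. Thus $\alpha\in J^-$ and $\alpha'\in J^+$, and $T_n$ interchanges them. Both therefore have itinerary $\ov{\nu_1\dots\nu_n}$, and by Lemma~\ref{points} the rays $g_\alpha,g_{\alpha'}$ land at the same point $p_n$.

This pair encloses $g_s$, hence $c_0$, hence every $g_{s^i}$. The itineraries of the points $p_n$ are periodic and converge to $\nu$, so infinitely many of these points are distinct.
\end{proof}

\begin{rem}
For $s=0\ov1$ one finds $\nu=0\ov1$, $w=01^{n-1}$ and $w'=01^{n-2}2$.
\end{rem}

\section{Fibers and rigidity}\label{fib}

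\begin{defn}
The \emph{fiber} of a Misiurewicz parameter $c_0$ is the set of parameters that are not separated from $c_0$ by any periodic parameter ray pair.
\end{defn}

For a set $A$ of (pre)periodic addresses, put $G_A=\bigcup_{a\in A}\ov{G_a}$.

\begin{lem}\label{persist}{\bf Persistence of ray pairs.}
Let $A\neq\emptyset$ be a finite set of (pre)periodic addresses with $\sigma(A)\subset A$, and let $c_0$ be Misiurewicz. Suppose that $c_0,c\notin G_A$ and that no ray pair in $G_A$ separates $c$ from $c_0$. Then the rays $g^c_a$, $a\in A$, land, and their closures omit $c$. Two addresses in $A$ give a ray pair in $\Pi_c$ if and only if they give one in $\Pi_{c_0}$. The former pair encloses $c$ if and only if the latter encloses $c_0$.
\end{lem}

\begin{proof}
By (T), $c$ and $c_0$ lie in the same component $U$ of $\C\setminus G_A$. For $\lambda\in U$, none of the rays $g^\lambda_a$, $a\in A$, contains $\lambda$. So by Theorem~\ref{dyn} the assignments
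\[g^{c_0}_a(t)\mapsto g^\lambda_a(t)\quad(a\in A,\ t>0),\qquad c_0\mapsto\lambda,\qquad\infty\mapsto\infty\]
define a holomorphic motion over $U$. By the $\lambda$-lemma \cite{MSS}, it extends to the closure in the sphere, and the extension is jointly continuous and injective for each $\lambda$. By Theorem~\ref{par}(c,d), the rays $g_a^{c_0}$ all land, and none of them lands at $c_0$. This proves the statements on landing.

The variation of $\arg(z-\lambda)$ along a pair in $\Pi_\lambda$ is $\pm2\pi$ if the pair encloses $\lambda$, and $0$ otherwise. It is continuous in $\lambda$, by joint continuity and Theorem~\ref{dyn}(a), and so it is constant.
\end{proof}

\begin{prop}\label{sep}{\bf Periodic pairs suffice.}
Let $c_0$ be Misiurewicz.
\begin{itemize}
\item[(a)] The fiber of $c_0$ contains no other Misiurewicz parameter.
\item[(b)] No parameter ray pair, periodic or not, separates $c_0$ from a point of its fiber.
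\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\tilde c\ne c_0$ be Misiurewicz, and let $s$ and $\tilde s$ be the smallest preperiodic addresses of parameter rays landing at $c_0$ and $\tilde c$. They are different. Separation is symmetric in the two parameters, so we may assume $\tilde s<s$.

Proposition~\ref{approx} gives a periodic pair in $\Pi_{c_0}$ which encloses $c_0$ and has addresses $\tilde s<\alpha<\alpha'$. Let $A$ be the union of the cycles of $\alpha$ and $\alpha'$. The set $G_A$ consists of escaping and parabolic parameters, so it contains neither $c_0$ nor $\tilde c$. Suppose that no pair in $G_A$ separates them. By Lemma~\ref{persist}, $\alpha$ and $\alpha'$ give a pair in $\Pi_{\tilde c}$ which encloses $\tilde c$. It then encloses the ray $g^{\tilde c}_{\tilde s}$ landing at $\tilde c$, contrary to $\tilde s<\alpha$.

(b) Let $\Delta$ be a non-periodic pair separating $c$ from $c_0$. It lands at a Misiurewicz parameter $\tilde c\ne c_0$. By (a), some periodic pair $\Delta'$ separates $\tilde c$ from $c_0$. This pair is disjoint from $\Delta$, and it meets the closure of the side of $\Delta$ containing $c_0$, so it lies in that side. The closure of the other side is connected, misses $\Delta'$, and contains $\tilde c$ and $c$. So $\Delta'$ separates $c$ from $c_0$.
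\end{proof}

\section{Triviality of Misiurewicz fibers}\label{triv}

Let $c_0$ be Misiurewicz, with $s^i,s,k,m,O,\nu$ as in Section~\ref{mis}, and let $c$ be any parameter in its fiber. From now on $f=f_c$, $g_u=g^c_u$ and $z_j=f^j(c)$. Fix $t_*>0$ so large that all the tails
\[\rho_j=g_{\sigma^js}\bigl([t_*,\infty)\bigr),\qquad j\ge0,\]
are defined. Then $\rho_j$ depends only on $\sigma^js$, and $f(\rho_j)\subset\rho_{j+1}$. We derive the theorem from two propositions.

\begin{prop}\label{follow}{\bf The singular orbit follows the orbit of $g_s$.}
There is a set $\cA$ of (pre)periodic addresses, with $\sigma^{-1}(\cA)=\cA$ and $\cA\cap O=\emptyset$, that has the following properties. Call a ray pair in $\Pi_c$ \emph{admissible} if its addresses are in $\cA$.
\begin{itemize}
\item[(a)] The rays $g_a$, $a\in\cA$, land, and their closures omit $c$.
\item[(b)] There are disjoint admissible periodic pairs $\gamma_\alpha,\gamma_\beta$, with addresses $\alpha,\alpha'$ and $\beta,\beta'$, such that $\beta<\alpha<s<\alpha'<\beta'$ and $[\beta,\beta']\cap O=\{s\}$.
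\item[(c)] For all $j\geq0$, the point $z_j$ and the tail $\rho_j$ lie in the same side of every admissible pair.
\end{itemize}
\end{prop}

\begin{prop}\label{contract}{\bf Contraction.}
Either $c$ is Misiurewicz, or $c\in G_{s^i}$ for some $i$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{follow}]
By Theorem~\ref{par}, only finitely many (pre)periodic addresses $u$ have $c\in\ov{G_u}$ or $c_0\in\ov{G_u}$. The union $Z$ of their orbits is finite and contains $O$. By Lemma~\ref{end} and two applications of Proposition~\ref{approx}, there are two periodic pairs in $\Pi_{c_0}$, with different landing points, whose addresses are as in (b) and are not in $Z$. Let $\cA$ be the set of addresses whose orbit contains one of these four. Then $\sigma^{-1}(\cA)=\cA$ and $\cA\cap Z=\emptyset$.

By Proposition~\ref{sep}(b), Lemma~\ref{persist} applies to every finite forward invariant subset of $\cA$. This gives (a) and (b). It also gives (c) for $j=0$, because in $\Pi_{c_0}$ a pair with addresses $a<b$ in $\cA$ encloses $c_0$ if and only if $a<s<b$.

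Assume (c) for $j$. Let $\delta$ be admissible, and let $V$ be its side not containing $c$. By Lemma~\ref{lift}, $f^{-1}(\delta)$ is a union of admissible pairs and $f^{-1}(V)$ is the union of their insides. Hence $z_{j+1}\notin\delta$, and $z_{j+1}\in V$ if and only if $f(\rho_j)\subset V$. As $\rho_{j+1}$ is connected and misses $\delta$, this is (c) for $j+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{contract}]
Let $V$ be the outside of $\gamma_\alpha$. By Proposition~\ref{follow}(b,c), $c$ and $\rho_0$ are inside $\gamma_\alpha$. For $j\ge1$, both $z_j$ and $\rho_j$ are outside $\gamma_\beta$, and hence in $V$. By Lemma~\ref{lift} and Proposition~\ref{follow}(c), for each $j\geq0$ they lie in the same component $V_j$ of $f^{-1}(V)$, which is the inside of an admissible pair.

\smallskip
\emph{Suppose that $c$ escapes.}
Let $u$ be the address given by Theorem~\ref{dyn}(c); by Proposition~\ref{follow}(a), $u\notin\cA$. The point $z_j$ is joined to $+\infty$ along $g_{\sigma^ju}$, without meeting any admissible pair. So $\sigma^ju$ and $\sigma^js$ both lie between the two addresses of $\partial V_j$. No address $ls$, $l\in\Z$, lies between those two addresses, because a tail of $g_{ls}$ is mapped into $\rho_0$, which is not in $V$. Thus $\sigma^ju$ and $\sigma^js$ belong to the same interval $\Sigma_l$ for each $j$, and $u$ has itinerary $\nu$. By Lemma~\ref{points}, $u=s^i$ for some $i$. As this address is bounded, $c\in g_u$, that is, $c\in G_{s^i}$.

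\smallskip
\emph{Suppose that $c$ does not escape.}
The set $\Gamma=\bigcup_{j\geq0}f^j(\gamma_\alpha)$ is a finite union of admissible pairs. By (T) and Proposition~\ref{follow}(c), $z_j$ and $\rho_j$ lie in the same component $Q_j$ of $\C\setminus\Gamma$, and $Q_j$ is simply connected. We have $Q_{j+1}\subset V$, because $\gamma_\alpha\subset\Gamma$. The inverse branch $\phi_j:V\to V_j$ sends $z_{j+1}$ to $z_j$, and it sends $Q_{j+1}$ into $Q_j$ because $f(\Gamma)\subset\Gamma$.

Both $Q_j$ and $\phi_j$ are determined by $\rho_j$, so they are $m$-periodic for $j\ge k$. With $Q=Q_k$ and $y_n=z_{k+nm}$ we obtain
\[\psi=\phi_k\circ\dots\circ\phi_{k+m-1}:Q\to Q,\qquad\psi^n(y_n)=y_0 .\]
The map $\psi$ is not onto. Otherwise $f^m(Q)=Q$, and by Montel's theorem $Q$ would be in the Fatou set, although it contains the escaping points $\rho_k$. So we can apply the Denjoy--Wolff theorem \cite[Section 5]{M1}: after identifying $Q$ with the unit disk, the iterates $\psi^n$ converge locally uniformly to a constant in the closed disk.

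The singular orbit does not accumulate on $\gamma_\alpha$, since it stays outside $\gamma_\beta$ from $z_1$ on. Every point of $\Gamma$ is mapped into $\gamma_\alpha$ by an iterate of $f$, so the orbit does not accumulate on $\Gamma$ either. As $c$ does not escape, $(z_j)$ has a bounded subsequence, and hence so does $(y_n)$. Therefore a subsequence of $(y_n)$ stays in a compact subset of $Q$. Now $\psi^n(y_n)=y_0$ shows that the constant limit is $y_0$. So $\psi(y_0)=y_0$, which gives $f^m(z_k)=z_k$, and $c$ is Misiurewicz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{contract} and~\ref{sep}(a), the fiber of $c_0$ is contained in $\{c_0\}\cup G_{s^1}\cup\dots\cup G_{s^q}$, and these rays land at $c_0$ by Theorem~\ref{par}(c). Every other parameter is therefore separated from $c_0$ by a periodic ray pair. By Theorem~\ref{par}(b), this pair lands at a parabolic parameter.
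\end{proof}

\end{document}
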